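\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}
\newcommand\ff{\mathbb{F}}
\newcommand\Kh{\widetilde{\rm Kh}}
\newcommand\Kho{\widetilde{\rm Kh}_{\rm odd}}
\newcommand\rk{{\rm rk}}
\newcommand\bm{{\bf m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem-intro}{Theorem}
\newtheorem{corollary-intro}{Corollary}
\newtheorem{remark-intro}{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\large \bf Branched Double Covers and the Rank of Odd Khovanov Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that the branched double cover of a knot does not determine the rank of its odd Khovanov homology, over any field, even up to a polynomial error. There are pairs of knots $K_n$, $K_n'$ with the same cover such that the rank grows exponentially in $n$ for $K_n$ and at most polynomially for $K_n'$. The same holds for even Khovanov homology. Both knots and their common cover can be taken to be hyperbolic.
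\end{abstract}

Let $K$ be a knot in $S^3$ and let $\Sigma(K)$ be the double cover of $S^3$ branched along $K$. Ozsv\'ath and Szab\'o related the reduced Khovanov homology $\Kh(K;\ff_2)$ to the Heegaard Floer homology of $\Sigma(K)$ by a spectral sequence \cite{OS}. Ozsv\'ath then asked whether the total rank of $\Kh(K;\ff_2)$ depends only on $\Sigma(K)$, a question that bears on extending Khovanov homology to closed 3-manifolds (see \cite{Wat}). Watson answered it in the negative \cite{Wat}. He compared the torus knots $T_{5,9}$, $T_{5,11}$, $T_{5,19}$ and $T_{5,21}$ by computer with other branch sets of the same covers. In these four pairs the ranks differ by factors smaller than $9$.

Away from characteristic two, the version of the theory that is tied to $\Sigma(K)$ is the reduced odd Khovanov homology $\Kho(K)$ of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. Its chain complex can be built from branched double covers, and it is invariant under mutation \cite{Bl}. It is also the second page of an integral spectral sequence for the framed instanton homology of the cover \cite{Sc}. Its rational rank is often smaller than its rank over $\ff_2$; for the knot $8_{19}$ these ranks are $3$ and $5$. Computations modulo $2$ therefore do not decide Ozsv\'ath's question for the rational rank of odd Khovanov homology, and we know of no earlier answer in that case.

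This article answers the question for both theories over every field, and shows that the discrepancy can be superpolynomial. Fix a field $\ff$, and let $\rk(K)$ denote the total dimension of either $\Kho(K;\ff)$ or $\Kh(K;\ff)$. The knots in the following theorems do not depend on these choices.

\begin{theorem-intro}\label{main}
There are knots $K_n$ and $K_n'$ such that $\Sigma(K_n)$ and $\Sigma(K_n')$ are the same oriented integral homology sphere, and there is a constant $C$ such that for all $n\geq 6$:
$$\rk(K_n')\leq Cn^3 \hspace{2cm} \rk(K_n)\geq \frac{(1.9)^n}{6n}.$$
\end{theorem-intro}

The knot $K_n$ is a cable of the figure-eight knot with winding number $2n$. Watson's examples are torus knots with Seifert fibered covers, so one might hope for a better behaved rank when the cover is hyperbolic. The second theorem rules this out.

\begin{theorem-intro}\label{main-hyp}
There are knots $H_n$ and $H_n'$ and constants $C$ and $d$ with the following properties for all sufficiently large $n$. Both knots are hyperbolic. The covers $\Sigma(H_n)$ and $\Sigma(H_n')$ are the same oriented hyperbolic 3-manifold, whose volume is bounded independently of $n$. Finally:
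$$\rk(H_n')\leq Cn^d \hspace{2cm} \rk(H_n)\geq \frac{(1.9)^n}{6n}.$$
\end{theorem-intro}

\begin{corollary-intro}
Over any field, the rank of reduced odd Khovanov homology is not an invariant of the branched double cover. There is no polynomial $P$ such that $\rk(K)\leq P(\rk(K'))$ for all hyperbolic knots $K$, $K'$ with $\Sigma(K)\cong\Sigma(K')$.
\end{corollary-intro}

\begin{remark-intro}
The proofs use no machine computation, and only two properties of $\rk$: the unoriented skein inequality and the lower bound given by the Jones polynomial. They apply to any invariant with these properties. We do not compute the constants $C$ and $d$, and so we do not locate the first $n$ for which the two ranks differ.
\end{remark-intro}

Several standard constructions enter the argument. Knots with a common cover are produced from a spatial theta graph, as in \cite{Zi}. Our graphs give a variant of the pairs of involutions studied by Montesinos and Whitten \cite{MW}. We arrange that one knot of each pair is obtained by twisting a bounded number of strands, while the other is obtained by an annulus twist in the sense of Osoinach \cite{Os}, which increases its winding number around a companion. Hyperbolicity is achieved with Kawauchi's imitation theory, which has been used before to construct hyperbolic knots with a common cover \cite{Ka06}. The imitation is performed once, independently of $n$, and is then inserted by a twist that the Jones polynomial does not see at the relevant root of unity.

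Section \ref{twist} contains two general facts about twisting. The knots $K_n$ and $K_n'$ are constructed in Section \ref{cables}, where Theorem \ref{main} is proved. In Section \ref{hyp} we modify the construction and prove Theorem \ref{main-hyp}.

\section{Twist Families}\label{twist}

In subsection \ref{poly} we show that the rank grows at most polynomially when a fixed collection of strands is twisted. In subsection \ref{root} we recall that suitable twists preserve the absolute value of the Jones polynomial at a given root of unity.

\subsection{An Upper Bound}\label{poly}

We regard $\rk$ as an invariant of unoriented links with a base point. The Jones polynomial $V_K(t)$ is normalized to be $1$ on the unknot. The following properties hold for both theories and all fields \cite{Kh,ORS}:
\begin{itemize}
\item[(R1)] If $K$ is a knot and $|t|=1$, then $\rk(K)\geq |V_K(t)|$.
\item[(R2)] If $L_0$ and $L_1$ are the two resolutions of a crossing of $L$ away from the base point, then $\rk(L)\leq \rk(L_0)+\rk(L_1)$.
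\end{itemize}
The first holds because $V_K$ is the graded Euler characteristic of the homology, so that $\rk(K)$ is at least the sum of the absolute values of its coefficients. The second follows from the skein exact sequence.

Let $D_1,\dots,D_s$ be disjoint discs that miss the base point of a link $L$. Suppose $D_i$ meets $L$ transversely in $w_i$ points, placed along a diameter. Write $\Delta_w$ for the half twist in the braid group on $w$ strands. For $\bm=(m_1,\dots,m_s)\in\zz^s$, let $L(\bm)$ be the link obtained by inserting $\Delta_{w_i}^{m_i}$ at $D_i$ for each $i$.

\begin{lemma}\label{upper}
There is a constant $C$, independent of $\bm$, such that:
$$\rk(L(\bm))\leq C\prod_{i=1}^s(1+|m_i|)^{\lfloor w_i/2\rfloor}.$$
\end{lemma}

\begin{proof}
We use the familiar device of pulling a turnback through a twist region (cf.\ \cite{Ro}). The proof is by induction on $\sum w_i$, for all links and systems of discs at once. A disc with $w_i\leq 1$ has no effect and can be discarded. If no disc remains, there is nothing to prove. So assume that $w:=w_1\geq 2$, and put:
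$$\Pi:=\prod_{i\geq2}(1+|m_i|)^{\lfloor w_i/2\rfloor}.$$
We treat $m_1\geq 0$. The other sign is handled in the same way with inverse generators.

Suppose $m_1>0$, and write $\Delta_w=\sigma_{j_1}\cdots\sigma_{j_l}$ in the Artin generators. For $0\leq k\leq l$, let $L^k$ be the link obtained from $L(\bm)$ by replacing the braid at $D_1$ with:
$$\Delta_w^{m_1-1}\sigma_{j_{k+1}}\cdots\sigma_{j_l}.$$
Thus $L^0=L(\bm)$ and $L^l=L(m_1-1,m_2,\dots,m_s)$. Applying (R2) to the crossing $\sigma_{j_k}$ of $L^{k-1}$ gives:
\begin{equation}\label{step}
\rk(L^{k-1})\leq \rk(L^k)+\rk(E^k).
\end{equation}
Here $E^k$ has the tangle $\Delta_w^{m_1-1}e_{j_k}\sigma_{j_{k+1}}\cdots\sigma_{j_l}$ at $D_1$, and $e_j$ is the usual Temperley--Lieb tangle.

Factor $e_j=u_j\bar u_j$, where the $(w,w-2)$-tangle $u_j$ joins the points $j$ and $j+1$ and $\bar u_j$ is its reflection. The turnback can be pulled through the half twists. That is, as unframed tangles:
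$$\Delta_w^{m_1-1}u_j=u_{j'}\Delta_{w-2}^{m_1-1},$$
where $j'=j$ if $m_1$ is odd and $j'=w-j$ if $m_1$ is even. Therefore $E^k$ is obtained from a link that depends only on $k$ and the parity of $m_1$, by inserting $m_1-1,m_2,\dots,m_s$ half twists at discs with $w-2,w_2,\dots,w_s$ strands. There are only $2l$ such links. By induction, there is a constant $C_1$ independent of $k$ and $\bm$ with:
$$\rk(E^k)\leq C_1(1+m_1)^{\lfloor w/2\rfloor-1}\,\Pi.$$

Now sum (\ref{step}) over $k$, and repeat until the first entry of $\bm$ is zero:
$$\rk(L(\bm))\leq \rk(L(0,m_2,\dots,m_s))+lC_1m_1(1+m_1)^{\lfloor w/2\rfloor-1}\,\Pi.$$
The first term on the right is at most a constant times $\Pi$, by the induction hypothesis for the discs $D_2,\dots,D_s$.
\end{proof}

\subsection{Twisting at a Root of Unity}\label{root}

For each positive integer $n$ we define:
\begin{equation}\label{tn}
r_n:=2n+\tfrac12 \hspace{2cm} t_n:=e^{2\pi i/r_n}.
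\end{equation}
The next lemma is an instance of the invariance of quantum invariants under congruence (cf.\ \cite{La}).

\begin{lemma}\label{congruence}
Let $D$ be a disc that meets a knot $K$ transversely in $w$ points, with $w+1<r_n$. If $\widehat K$ is obtained by inserting $\pm(8n+2)$ full twists at $D$, then $|V_{\widehat K}(t_n)|=|V_K(t_n)|$.
\end{lemma}

\begin{proof}
We use the Kauffman bracket at $A=e^{-\pi i/(4n+1)}$, so that $A^{-4}=t_n$. Since $\sin(\pi k/r_n)\neq0$ for $1\leq k\leq w+1$, the Jones--Wenzl idempotents $f_0,\dots,f_w$ are defined at $A$. Wenzl's recursion writes $f_j\otimes 1$ as $f_{j+1}$ plus a term that factors through $f_{j-1}$. By iteration, the identity on $w$ strands is a linear combination of terms that each factor through a single $f_j$ with $j\leq w$.

A framed full twist slides through the planar parts of such a term and acts on $f_j$ by $((-1)^jA^{j(j+2)})^{\pm1}$. For these facts see \cite[Chapters 13 and 14]{Li}. The integer $8n+2$ is even and $A^{8n+2}=1$. Hence $8n+2$ framed full twists act as the identity, and $K$ and $\widehat K$ have equal brackets for suitable framings. A change of framing multiplies the bracket by a power of $-A^3$, which has absolute value $1$.
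\end{proof}

\section{Cables of the Figure-Eight Knot}\label{cables}

We begin in subsection \ref{theta} by recalling how a theta graph gives two knots with one cover. A sequence of such graphs is constructed in subsection \ref{family}. In subsection \ref{jones} we estimate the Jones polynomials of the resulting cables and finish the proof of Theorem \ref{main}.

\subsection{Theta Graphs}\label{theta}

A {\it theta graph} $\theta\subset S^3$ has two vertices and three edges $a$, $b$, $c$ joining them. The group $G:=H_1(S^3\backslash\theta;\zz/2\zz)$ is isomorphic to $(\zz/2\zz)^2$. Its non-zero elements $g_a$, $g_b$, $g_c$ are the meridians of the three edges. Let $Y(\theta)$ be the associated $G$-cover of $S^3$ branched along $\theta$. It is a closed oriented manifold, because over a neighborhood of each vertex it is a ball on which $G$ acts by the rotations through $\pi$ about three perpendicular axes.

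\begin{definition}
A theta graph is {\it admissible} if $\Sigma(b\cup c)$ and $\Sigma(a\cup c)$ are both $S^3$. In this case, $K(\theta)$ is the preimage of $a$ in $\Sigma(b\cup c)$, and $K'(\theta)$ is the preimage of $b$ in $\Sigma(a\cup c)$.
\end{definition}

Each of these preimages is a knot, since it doubles an arc with both ends on the branch set.

\begin{lemma}\label{same-cover}
If $\theta$ is admissible, then $\Sigma(K(\theta))\cong Y(\theta)\cong\Sigma(K'(\theta))$ as oriented manifolds.
\end{lemma}

\begin{proof}
In $G/\langle g_a\rangle$ the meridian of $a$ is trivial and those of $b$ and $c$ are not. Hence $Y(\theta)/\langle g_a\rangle=\Sigma(b\cup c)$. The fixed set of $g_a$ is the preimage of $a$, so $Y(\theta)\to\Sigma(b\cup c)$ is the double cover branched along $K(\theta)$. The same reasoning applies to $g_b$. All orientations are pulled back from the sphere containing $\theta$.
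\end{proof}

\subsection{A Sequence of Admissible Graphs}\label{family}

Let $J$ be the figure-eight knot and $\rho$ be a strong inversion of $J$. Choose an invariant tubular neighborhood of $J$ with coordinates:
$$N=\rr/2\pi\zz\times\{z\in\cc : |z|\leq 2\}\hspace{1.5cm}\rho(\varphi,z)=(-\varphi,\bar z).$$
The reparametrizations $(\varphi,z)\mapsto(\varphi,e^{ik\varphi}z)$ commute with $\rho$, so we may assume that these coordinates give the zero framing. Consider the three invariant curves:
$$\kappa=\{z=0\}\hspace{1cm}\gamma=\{z=1\}\hspace{1cm}K_0=\{\varphi=0,\ |z|=\tfrac12\}.$$
Thus $\kappa=J$, the curve $\gamma$ is a longitude of $J$, and $K_0$ is a meridian of $\kappa$ that does not encircle $\gamma$. The curve $K_0$ cuts the axis of $\rho$ into two arcs, one of which is $\{0\}\times[-\frac12,\frac12]$.

In the sphere $S^3/\rho$, let $a$ be the image of $K_0$, let $c$ be the image of $\{0\}\times[-\frac12,\frac12]$, and let $b$ be the image of the other arc of the axis. These edges form a theta graph $\theta_0$. By construction, $\Sigma(b\cup c)$ is the original sphere and $K(\theta_0)=K_0$. The knot $a\cup c$ bounds the image of the disc $\{\varphi=0,\ |z|\leq\frac12\}$, so it is trivial. Hence $\theta_0$ is admissible.

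The solid tori $\{|z|\leq\frac18\}$ and $\{|z-1|\leq\frac18\}$ project to disjoint balls $B_\kappa$ and $B_\gamma$. Both balls miss $a$ and meet $b\cup c$ in trivial two-string tangles. One string in $B_\kappa$ belongs to $c$ and the other to $b$. Both strings in $B_\gamma$ belong to $b$. The annuli:
$$\{z\in i[-\tfrac18,\tfrac18]\}\hspace{1.5cm}\{z\in 1+i[-\tfrac18,\tfrac18]\}$$
project to discs $D_\kappa\subset B_\kappa$ and $D_\gamma\subset B_\gamma$, each of which meets the two strings once. The boundaries of these discs lift to zero-framed longitudes of $\kappa$ and $\gamma$.

By the Montesinos trick \cite{Mon}, inserting $p$ half twists at $D_\kappa$ or $D_\gamma$ changes $\Sigma(b\cup c)$ by $\pm1/p$ surgery on $\kappa$ or $\gamma$, respectively. Define $\theta_n$ by inserting $n$ full twists at each of these discs, in the directions that correspond to $\frac1{2n}$ surgery on $\kappa$ and $-\frac1{2n}$ surgery on $\gamma$. Full twists do not permute the strings, so $\theta_n$ is again a theta graph with edges labeled $a$, $b$, $c$.

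\begin{proposition}\label{two-knots}
The graph $\theta_n$ is admissible, and the knots $K_n:=K(\theta_n)$ and $K_n':=K'(\theta_n)$ have the following descriptions.
\begin{itemize}
\item[i)] $K_n$ is the cable of $J$ with winding number $2n$ and meridional winding number $\pm1$.
\item[ii)] $K_n'$ is obtained from the fixed knot $K'(\theta_0)$ by inserting $\pm n$, $\pm2n$ and $\pm 2n$ half twists at three fixed disjoint discs. Each disc meets the knot in two points and lies over $B_\kappa\cup B_\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\theta_n$, the cover $\Sigma(b\cup c)$ is the result of the two surgeries above, and the preimage of $a$ is the curve $K_0$ in their complement. Let $\mu$ and $\lambda$ be the meridian and longitude classes on the tori $\{|z|={\rm const}\}$.

After the surgery on $\kappa$, the region $\{|z|\leq1\}$ is a solid torus with meridian $\mu+2n\lambda$. The surgery on $\gamma$ amounts to cutting along the torus $\{|z|=1\}$ and regluing by the power of the Dehn twist that fixes $\lambda$ and takes $\mu$ to $\mu-2n\lambda$. So the meridian of the new solid torus is glued to the meridian of the exterior of $J$. The resulting manifold is therefore $S^3$, and the core of the solid torus is again $J$. The curve $K_0$ lies on a torus parallel to $\{|z|=1\}$, where it had class $\mu$. After the regluing it has class $\mu-2n\lambda$. This proves i).

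The disc $D_\gamma$ misses $a\cup c$, and $D_\kappa$ meets it once. We perform the twists at $D_\kappa$ by winding the string of $b$ around the string of $c$. Then $a\cup c$ is not moved, and in particular $\theta_n$ is admissible. In $\Sigma(a\cup c)$, the disc $D_\gamma$ lifts to two discs, and each receives $n$ full twists. The disc $D_\kappa$ lifts to a single disc, which covers it by the map $z\mapsto z^2$ and meets the preimage of $b$ twice. A full turn around the branch point lifts to a half turn, so this disc receives $n$ half twists. This proves ii).
\end{proof}

\subsection{The Jones Polynomial of $K_n$}\label{jones}

Put $\{m\}=t^{m/2}-t^{-m/2}$ and $[m]=\{m\}/\{1\}$. Let $J_N(t)$ be the Jones polynomial of the figure-eight knot colored by the $N$-dimensional representation, normalized to be $1$ on the unknot. We need two known formulas. The first is due to Habiro and L\^e (see \cite{Ma}):
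\begin{equation}\label{habiro}
J_N(t)=\sum_{k=0}^{N-1}\prod_{j=1}^k\{N-j\}\{N+j\}.
\end{equation}
The second is the cabling formula of Rosso--Jones and Morton \cite{RJ,Mor}, in the case of the 2-dimensional representation. If $K$ is the cable of $J$ with winding number $p\geq2$ and meridional winding number $q$, then for some $s\in\frac14\zz$:
\begin{equation}\label{cabling}
[2]\,V_K(t)=\pm t^{s}\big([p+1]J_{p+1}(t)-t^{\pm q}\,[p-1]J_{p-1}(t)\big).
\end{equation}
The signs depend on conventions and will not matter.

The estimate of $J_N$ below is modeled on Ekholm's proof of the volume conjecture for the figure-eight knot (see \cite{Mu}). Define, for $0<x<1$:
$$f(x)=\log(2\sin\pi x)\hspace{2cm}F(x)=\int_0^xf(y)\,dy.$$
Then $4\pi F(\frac56)=v$, where $v=2.0298\ldots$ is the volume of the complement of $J$. In particular, $e^{v/\pi}>1.9$.

\begin{proposition}\label{lower}
For $n\geq6$ and $t_n$ as in (\ref{tn}), we have $|V_{K_n}(t_n)|\geq e^{nv/\pi}/(6n)$.
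\end{proposition}

\begin{proof}
Write $r=r_n$, $t=t_n$ and $t^{1/2}=e^{\pi i/r}$. Let $N=2n+1=r+\frac12$. Every $\{m\}=2i\sin(\pi m/r)$ is purely imaginary. Hence $[m]$ is real for all $m$, and so is $J_m(t)$ by (\ref{habiro}). For real numbers $x$ and $y$ we have $|x-t^{\pm1}y|\geq|x|\cdot|{\rm Im}\,t|$. Moreover:
$$|[2]|\leq2\hspace{1cm}|[N]|=\frac{\sin(\pi/2r)}{\sin(\pi/r)}\geq\frac12\hspace{1cm}|{\rm Im}\,t|=\sin\frac{2\pi}r\geq\frac4r.$$
Applying (\ref{cabling}) with $p=2n$ and $q=\pm1$ gives:
\begin{equation}\label{reduce}
|V_{K_n}(t)|\geq \frac{|J_N(t)|}{r}.
\end{equation}

For $1\leq j\leq N-1$ we have $j+\frac12\leq r$, and therefore:
$$\{N-j\}\{N+j\}=4\sin\frac{\pi(j-\frac12)}{r}\,\sin\frac{\pi(j+\frac12)}{r}\geq0.$$
So $J_N(t)$ is at least as large as any one term of (\ref{habiro}). We keep the term with $k=\lfloor5r/6\rfloor$. Since $r\geq12$, both $k/r$ and $(k+1)/r$ lie in $[\frac34,\frac{11}{12}]$. The function $f$ is concave, so its value at the midpoint of an interval is at least its average over the interval. It follows that:
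\begin{align*}
\log J_N(t)&\geq\sum_{j=1}^kf\Big(\frac{j-\frac12}r\Big)+\sum_{j=2}^{k+1}f\Big(\frac{j-\frac12}r\Big)\\
&\geq rF\Big(\frac kr\Big)+rF\Big(\frac{k+1}r\Big)-rF\Big(\frac1r\Big).
\end{align*}
We have $F(1/r)\leq0$, because $f<0$ on $(0,\frac16)$. Also $|f|\leq1$ on $[\frac34,\frac{11}{12}]$, and the distances from $\frac56$ to $k/r$ and to $(k+1)/r$ add up to $1/r$. Consequently:
$$\log J_N(t)\geq 2rF(\tfrac56)-1\geq \frac{nv}{\pi}-1.$$
The claim follows from (\ref{reduce}) and the inequality $e\cdot r\leq6n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The knots $K_n$ and $K_n'$ have the same cover by Lemma \ref{same-cover}. The Alexander polynomial of $K_n$ is $\Delta_J(t^{2n})$, so $K_n$ has determinant $1$ and the cover is an integral homology sphere. The upper bound follows from Proposition \ref{two-knots} ii) and Lemma \ref{upper}, with $w_1=w_2=w_3=2$. The lower bound follows from (R1) and Proposition \ref{lower}.
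\end{proof}

\section{Hyperbolic Examples}\label{hyp}

We now twist $\theta_n$ along one more circle. This circle is chosen in subsection \ref{imitation}. In subsection \ref{filling} we check that the new twist preserves both estimates and makes the cover hyperbolic.

\subsection{The Twisting Circle}\label{imitation}

The following is the part of Kawauchi's theorem on almost identical imitations that we need. Property i) expresses that the imitation is almost identical, and property ii) is a special case of what Kawauchi calls the hyperbolic covering property.

\begin{theorem}[Kawauchi \cite{Ka89,Ka92}]\label{kawauchi}
Let $M$ be a compact, connected, oriented 3-manifold. Let $L$ be a compact proper 1-dimensional submanifold that meets each sphere in $\partial M$ in at least three points. Then there is a proper 1-dimensional submanifold $L^*\subset M$ with $\partial L^*=\partial L$, and a bijection $x\mapsto x^*$ of components preserving endpoints, with the following properties.
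\begin{itemize}
\item[i)] For each component $x$ of $L$, the pairs $(M,L^*\backslash x^*)$ and $(M,L\backslash x)$ are related by a diffeomorphism that is the identity on $\partial M$.
\item[ii)] Let $L_0^*$ be a union of components of $L^*$. Take a connected finite regular cover of the exterior of $L_0^*$, branched along $L^*\backslash L_0^*$, and fill its boundary spheres with balls. If the remaining boundary consists of tori, then the interior of this manifold has a complete hyperbolic metric of finite volume.
\end{itemize}
\end{theorem}

Let $M$ be obtained from the sphere containing $\theta_0$ by removing the interiors of $B_\kappa$, of $B_\gamma$ and of two small balls around the vertices. The four boundary spheres meet $\theta_0$ in $4$, $4$, $3$ and $3$ points. Note that $\theta_n\cap M=\theta_0\cap M$ for every $n$, and that $a\cap M$ is a single arc.

\begin{lemma}\label{circle}
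There is a circle $U$ in the interior of $M$, disjoint from $\theta_0$, with the following properties.
\begin{itemize}
\item[i)] $U$ bounds a disc $D\subset M$ disjoint from $b\cup c$, and a disc $D'\subset M$ disjoint from $a\cup c$.
\item[ii)] The pair $(M,(\theta_0\cap M)\cup U)$ has property ii) of Theorem \ref{kawauchi}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_0$ be the boundary of a small disc in $M\backslash\theta_0$, and apply Theorem \ref{kawauchi} to $L=(\theta_0\cap M)\cup U_0$. By property i) with $x=U_0$, we may move $L^*$ by a diffeomorphism fixing $\partial M$ and assume that $L^*=(\theta_0\cap M)\cup U$ for a circle $U$. Property i) with $x=a\cap M$ shows that $U$ bounds a disc missing all the other arcs. This is $D$. Taking $x$ to be one of the arcs of $b\cap M$ gives $D'$.
\end{proof}

Make $D$ and $D'$ transverse to $\theta_0$. Let $w$ be the number of points in $D\cap a$, and $w'$ be the number of points in $D'\cap b$. The circle, the two discs and these two numbers are independent of $n$.

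\subsection{Proof of Theorem \ref{main-hyp}}\label{filling}

Since $U$ is unknotted, $\frac1{8n+2}$ surgery on $U$ gives $S^3$ again. Let $\theta_n^*$ be the image of $\theta_n$ under this surgery. It can be obtained from $\theta_n$ by inserting $8n+2$ full twists at $D$, or equally by inserting them at $D'$. The first description does not move $b\cup c$, and the second does not move $a\cup c$. Hence $\theta_n^*$ is admissible. Define:
$$H_n:=K(\theta_n^*)\hspace{2cm}H_n':=K'(\theta_n^*).$$
By Lemma \ref{same-cover}, both knots have branched double cover $Y(\theta_n^*)$.

\begin{proposition}\label{ranks}
There is a constant $C$ such that for all sufficiently large $n$:
$$\rk(H_n')\leq Cn^{3+w'}\hspace{2cm}\rk(H_n)\geq \frac{e^{nv/\pi}}{6n}.$$
\end{proposition}

\begin{proof}
The disc $D'$ lifts to two disjoint discs in $\Sigma(a\cup c)$, and each of them meets $K'(\theta_0)$ in $w'$ points. They lie over $M$, so they are disjoint from the three discs of Proposition \ref{two-knots} ii). Thus $H_n'$ is obtained from the fixed knot $K'(\theta_0)$ by twisting at five fixed discs, with $2,2,2,w',w'$ strands and at most $16n+4$ half twists at each. Lemma \ref{upper} gives the first inequality.

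Similarly, $D$ lifts to two disjoint discs in the sphere containing $K_n$, and each of them meets $K_n$ in $w$ points. The knot $H_n$ is obtained from $K_n$ by inserting $8n+2$ full twists at both. Once $r_n>w+1$, two applications of Lemma \ref{congruence} give:
$$|V_{H_n}(t_n)|=|V_{K_n}(t_n)|.$$
The second inequality now follows from (R1) and Proposition \ref{lower}.
\end{proof}

\begin{proposition}\label{hyperbolic}
For all sufficiently large $n$, the manifold $Y(\theta_n^*)$ and the knots $H_n$ and $H_n'$ are hyperbolic. The volumes of the manifolds $Y(\theta_n^*)$ are bounded.
\end{proposition}

\begin{proof}
Let $E$ be the exterior of $U$ in $M$. Since $M$ is simply connected, the group $H_1(E\backslash\theta_0;\zz/2\zz)$ is generated by the meridians of the arcs and of $U$. Consider its homomorphism to $G=H_1(S^3\backslash\theta_n^*;\zz/2\zz)$. The meridian of an arc is sent to $g_a$, $g_b$ or $g_c$ according to its label. The surgery on $U$ kills $\mu_U+(8n+2)\lambda_U$, and $8n+2$ is even, so the meridian $\mu_U$ is sent to zero. This homomorphism is therefore surjective and independent of $n$. So the part of $Y(\theta_n^*)$ that lies over $E$ is a fixed connected regular cover of $E$, branched along $\theta_0\cap E$.

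Over each of the two spheres that meet $\theta_0$ three times, the boundary of this cover is a sphere. Fill these spheres with balls and call the result $Z$. The remaining boundary components lie over $\partial B_\kappa$, $\partial B_\gamma$ and the boundary of the neighborhood of $U$. The first two are spheres with four branch points of order two, so all these components are tori. By Lemma \ref{circle} ii), the interior of $Z$ is hyperbolic with finite volume.

The complement of $Z$ in $Y(\theta_n^*)$ is a union of solid tori. Over the surgery solid torus of $U$, the cover is unbranched, and the meridians upstairs cover the slope $\frac1{8n+2}$. Each of $B_\kappa$ and $B_\gamma$, together with its strings, is the product of an interval and a disc with two branch points. The preimage of this disc consists of annuli, so the preimage of the ball consists of solid tori. Their meridians cover the curve on the boundary sphere that bounds a disc separating the two strings. This curve has slope $\pm\frac1{2n}$.

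Distinct slopes on a torus, or on a sphere with four cone points of order two, lift to distinct slopes on any torus covering it. Thus $Y(\theta_n^*)$ is a Dehn filling of $Z$, and on every boundary torus the filling slopes for different values of $n$ are distinct. Thurston's hyperbolic Dehn surgery theorem \cite{Th} excludes only finitely many slopes on each torus. It follows that $Y(\theta_n^*)$ is hyperbolic for large $n$, with volume smaller than that of $Z$.

By the orbifold theorem \cite{BP}, each of the involutions $g_a$ and $g_b$ of $Y(\theta_n^*)$ is conjugate to an isometry. Its fixed set then becomes a simple closed geodesic, and the complement of such a geodesic is hyperbolic \cite{Sa}. So the complements of $H_n$ and $H_n'$ are doubly covered by hyperbolic manifolds of finite volume. Neither knot can be trivial, a torus knot or a satellite, and hence both are hyperbolic.
\end{proof}

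Theorem \ref{main-hyp} follows from Propositions \ref{ranks} and \ref{hyperbolic}, with $d=3+w'$. \qed

\end{document}
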